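# The bandwidth of MDS code conversion: the download region and a universal optimal family

Claude

*Autonomous unpublished manuscript*

## Abstract

How much data must move to convert MDS-coded storage from one set of parameters to another? The answer was known only when one code dimension divides the other. We treat arbitrary dimensions.

We first determine the whole region of feasible per-node downloads. This gives the minimum bandwidth for all parameters when different stripes may use different MDS codes. The lower bound assumes neither linearity nor stability.

We then construct one family of MDS array codes in which every member converts into every other. Outside an explicit exceptional range, all these conversions are bandwidth-optimal. Data can therefore be converted optimally any number of times, with no future parameters known in advance. The exceptional range is empty unless the number of parities drops by at least two. Outside it, we give the optimum in closed form whenever the number of parities is at most halved.

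## 1. Model and results

### 1.1 Model

We use the convertible codes of Maturana and Rashmi [1] with the bandwidth measure of [3]. The initial code has dimension $k$ and $r\ge1$ parities. The final code has dimension $K$ and $s\ge1$ parities. We assume $k\ne K$; the case $k=K$ only deletes or regenerates parities (see [3]).

Let $M$ be a common multiple of $k$ and $K$, usually the least one. Put $a=M/k$ and $b=M/K$. We write $x_+=\max(x,0)$ and $u(A)=\sum_{v\in A}u_v$.

Each node stores one letter from an alphabet of size $Q\ge2$. An MDS code of dimension $k$ has $Q^k$ words, and any $k$ coordinates determine the word. It need not be linear. A message with $Q^M$ values is stored bijectively as $a$ initial codewords, called *stripes*. After conversion it is stored bijectively as $b$ final stripes.

Each final node is either an *unchanged* initial node (each used at most once) or a *new* node. Initial node $v$ sends a coordinator a function of its content that takes $Q^{\beta_v}$ values. The coordinator computes the new nodes from what it receives. The *bandwidth* is
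$$\sum_v\beta_v+\#\{\text{new nodes}\}.$$
Re-encoding costs $M+bs$.

Let $\gamma$ be the infimum of the bandwidth when all initial stripes use one code and all final stripes use one code, as in [1]. Let $\gamma^\circ\le\gamma$ be the infimum when each stripe may use its own MDS code, as in the generalized convertible codes of [8].

A conversion is *stable* if $M$ nodes are unchanged. Section 2 shows that these *data nodes* then number $k$ in each initial stripe and $K$ in each final stripe. The other nodes are *parity nodes*. A *piece* is the set of data nodes shared by one initial and one final stripe. The piece sizes form a *layout*: a nonnegative integer $a\times b$ matrix $(m_{ij})$ with row sums $k$ and column sums $K$. Its $i$th row is $\mathbf m_i$.

### 1.2 Previous results

The paper [1] asks for the limits of conversion for general parameters and for network bandwidth. The following was known.

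- **Access cost.** Maturana, Mukka and Rashmi [2] minimized the number of nodes accessed, for linear codes and all parameters.
- **Bandwidth when $k\mid K$.** Maturana and Rashmi [3] found the optimum. They also gave initial codes that are optimal for several possible merges.
- **Bandwidth when $K\mid k$.** Maturana and Rashmi [4] gave constructions, bounds and a conjecture. Singhvi, Chopra and Rashmi [5], for systematic codes, and Wang and Hu [6], for stable linear conversions, proved tight bounds when $r\le K$ or $s\ge K$. Wang and Hu [7] settled $s<K<r$ for stable linear conversions.

To our knowledge, the optimal bandwidth was open when neither dimension divides the other.

### 1.3 New results

Let $T$ be a set of $r$ nodes of an initial stripe, and $S$ a set of unchanged nodes of the same stripe. Call $(T,S)$ *admissible* if every final stripe that meets $S$ contains no node of $T$ and at most $s$ nodes of $S$.

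For a row $\mathbf m=(m_1,\dots,m_b)$ put $m_0=r$. Let $g(\mathbf m)$ be the maximum of $\sum_{j=0}^b m_ju_j-r$ over $u\in[0,1]^{b+1}$, subject to
$$\sum_{j=0}^b t_ju_j+\sum_{j\ge1:\ t_j=0}\min(s,m_j)\,u_j\le r \tag{1}$$
for all integers $0\le t_j\le m_j$ with $\sum_{j=0}^b t_j=r$.

**Theorem 1 (download region).**

(a) *Every conversion satisfies*
$$\beta(T\cup S)\ge|S|\quad\text{for all admissible }(T,S). \tag{2}$$
*Conversely, fix any layout. Every rational vector with entries in $[0,1]$ that satisfies (2) is the download vector of a stable linear conversion with that layout, using stripe-dependent MDS codes.*

(b) *For all parameters,*
$$\gamma^\circ=M+bs-\max_{\text{layouts}}\sum_i g(\mathbf m_i).$$
*The minimum is attained by a stable linear conversion whose final stripes all use the same interleaved Reed–Solomon code.*

Thus nonlinear and non-stable conversions never improve on $\gamma^\circ$. When $a=1$ we get $\gamma=\gamma^\circ$, which removes the linearity and stability hypotheses from [7].

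Next define
$$\varphi(t,L)=\frac{r\,(L-ts)}{ts+(r-s)_+},\qquad
f(\mathbf m)=\max_{\emptyset\ne J\subseteq[b]}\varphi\big(|J|,m(J)\big)_+,\qquad
W=\max_{\text{layouts}}\sum_i f(\mathbf m_i).$$

**Theorem 2 (universal family).** *For every $N$ there are systematic linear MDS array codes $C_{k,r}$, $1\le k,r\le N$, over one alphabet, with the following property. For all $k,r,K,s\le N$, all $M$ and every layout, stripes of $C_{k,r}$ can be converted into stripes of $C_{K,s}$ with bandwidth $M+bs-\sum_if(\mathbf m_i)$.*

Write $K=\ell k+\kappa$ with $0\le\kappa<k$. In particular $\kappa=K$ when $K<k$. Call the parameters *exceptional* if
$$s<\kappa\le s+\frac{r(r+s)(r-s-1)}{2s^2}.$$
This never happens when $r\le s+1$. For $(r,s)=(4,2)$ it means $\kappa\in\{3,4,5\}$.

**Theorem 3 (optimality).** *For non-exceptional parameters,*
$$\gamma=\gamma^\circ=M+bs-W,$$
*so the universal family is optimal. For exceptional parameters, its bandwidth $M+bs-W$ exceeds $\gamma^\circ$ by at most $r(r-s-1)/s$ per initial stripe.*

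**Theorem 4 (closed form).** *If $\kappa\le s$, then $W=b\ell\,\varphi(1,k)_+$. If $\kappa>s$, put $p=\lfloor k/\kappa\rfloor$, $a'=a-b\ell$ and $b'=b-pa'$. Whenever $r\le(p+1)s$, and in particular whenever $r\le2s$,*
$$W=b\ell\,\varphi(1,k)+(a'-b')\,\varphi(p,p\kappa)+b'\max\{\varphi(p,p\kappa),\ \varphi(p+1,k)\}.$$

For example, for all $k\ne K$ and all $r\le s$,
$$\gamma=M+bs-\frac rs\Big(b\ell\,(k-s)_++(a-b\ell)(\kappa-s)_+\Big).$$

The table compares total downloads. All three methods write $bs$ nodes.

| Conversion $[\text{length},\text{dimension}]$ | Re-encoding | Access-optimal [2] | Optimum |
|---|---|---|---|
| $[13,10]\to[29,25]$ | 50 | 50 | 31.25 |
| $[54,50]\to[14,12]$ | 300 | 240 | 204 |

A matrix is *superregular* if all its square submatrices are nonsingular. We use the standard fact that these are exactly the parity matrices of systematic linear MDS codes.

## 2. The lower bound

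**Proof of (2).** Fix the contents of all initial nodes outside $T\cup S$. Within its stripe, the complement of $T$ has $k$ nodes. So exactly $Q^{|S|}$ messages remain, one for each content of $S$.

Suppose two of these messages cause the same transmissions from $T\cup S$. Then all transmissions agree, so all new nodes agree. A final stripe meeting $S$ contains no node of $T$. Its two codewords can therefore differ only in its at most $s$ nodes from $S$. The minimum distance is $s+1$, so they coincide.

The two messages thus agree on $S$ and are equal. Hence $Q^{\beta(T\cup S)}\ge Q^{|S|}$. ∎

When $T$ is the set of parity nodes, (2) is the information-flow cut of [4]. The rank inequalities of [7] for linear splits are averages of instances of (2).

**Proof of the lower bound in Theorem 1(b).** Take a uniformly random message. A minimal set of initial nodes that is not jointly uniform consists of $k+1$ nodes of one stripe. A minimal such set of final nodes consists of $K+1$ nodes of one stripe. Since $k\ne K$, the unchanged nodes contain no such set. So each initial stripe has at most $k$ unchanged nodes, and each final stripe has at most $K$.

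Suppose $M-\Delta$ nodes are unchanged, so that $bs+\Delta$ are new. Designate $\Delta$ further initial nodes as data nodes and assign them to final stripes so as to obtain a layout. Let $\beta'$ equal $1$ on these nodes and $\beta$ elsewhere.

If $(T,S)$ is admissible for this layout, deleting the added nodes from $S$ gives a pair admissible for the original conversion. Hence $\beta'$ satisfies (2) for the layout. The original bandwidth is at least $bs+\sum_v\beta'_v$.

Now fix an initial stripe and put $u_v=1-\beta'_v$. For each of its pieces $P$ let
$$c_P=\max\{u(A):A\subseteq P,\ |A|\le s\}.$$
Then (2) is equivalent to
$$u(T)+\sum_{P:\ P\cap T=\emptyset}c_P\le r\qquad\text{for all $T$ with }|T|=r. \tag{3}$$

Averaging $u$ within each piece and within the parity nodes preserves (3) and the total download. For such $u$, (3) is (1), and the download is $k+r-\sum_{j\ge0}m_ju_j$. This is at least $k-g(\mathbf m)$. Sum over the stripes. ∎

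## 3. Achieving the region

Fix a layout and a rational $u=1-\beta$ satisfying (3). Let $\alpha$ be a common denominator of its entries. Each node stores $\alpha$ elements of a sufficiently large finite field $\mathbb F$. In node $v$, declare $u_v\alpha$ coordinates *hidden* and download the rest.

For each piece $P$ choose a matrix $E_P$ with $c_P\alpha$ rows and one column per hidden coordinate of $P$, such that
$$\text{the columns belonging to any }A\subseteq P\text{ have rank }\min(u(A),c_P)\,\alpha. \tag{4}$$
A Vandermonde matrix will do. Let $x_P$ be the vector of hidden contents of $P$.

**The initial codes.** Fix a stripe with parity set $P_0$, and put $z=r-\sum_Pc_P$. Taking $T=P_0$ in (3) shows $z\ge0$. Form a parity-check matrix $H$ with $r\alpha$ rows:

- For each piece $P$ take $c_P\alpha$ rows. They equal $E_P$ on the hidden coordinates of $P$ and vanish on all other hidden coordinates.
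- Take $z\alpha$ further rows.
- Let every unspecified entry be an independent indeterminate.

The rows belonging to $P$ express $E_Px_P$ in terms of downloaded coordinates. So the coordinator learns $E_Px_P$.

We claim that, for every set $T$ of $r$ nodes, the determinant of the columns of $T$ is a nonzero polynomial. By (4), the piece rows restricted to the hidden columns of $T$ have a kernel of dimension $\delta\alpha$, where
$$\delta=u(T\cap P_0)+\sum_P\big(u(T\cap P)-c_P\big)_+.$$
Let $\mathcal J$ be the set of pieces that contribute a positive term. Let $T'$ be the part of $T$ lying in $P_0$ or in these pieces. Pad $T'$ to size $r$ with parity nodes and apply (3). This gives $u(T')+\sum_{P\notin\mathcal J}c_P\le r$, which says $\delta\le z$.

The $z\alpha$ further rows can therefore be chosen to make the hidden columns of $T$ independent. The other columns of $T$ are unconstrained and can complete them to a basis. This proves the claim. Over a large field, one assignment makes all these determinants nonzero, and $H$ then defines an MDS code.

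**The final codes.** For each final stripe form a parity-check matrix with $s\alpha$ rows. On the hidden coordinates of a piece $P$ let it be $D_PE_P$, where $D_P$ is a matrix of indeterminates. Let all other entries be indeterminates too.

Among any $s$ nodes, at most $c_P\alpha$ hidden coordinates come from $P$. By (4) their columns in $E_P$ are independent, so their columns in $D_PE_P$ can be prescribed freely. All the required determinants are again nonzero polynomials, and some assignment gives an MDS code. Its checks determine the $s$ new nodes from the downloads and the vectors $E_Px_P$. This proves Theorem 1(a).

For part (b), take an optimal layout and rational optimal solutions of (1). Then $u$ has a constant value $u_P$ on each piece. Let $\Gamma$ be the $s\times K$ parity matrix of a systematic Reed–Solomon code, and let $\Gamma_P$ be its columns at the final positions of $P$.

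Take $E_P=\Gamma_P\otimes I_{u_P\alpha}$ if $|P|\ge s$, and $E_P=I$ otherwise. Then (4) holds. The downloads and the vectors $E_Px_P$ determine the parities of $\Gamma\otimes I_\alpha$, so this one final code serves every stripe. ∎

## 4. The universal family

Section 3 tailors each initial code to the way its stripe will be cut. A universal code must serve all cuts, and must also be the output of earlier conversions. We take the direct sum of the scalar codes given by *all* superregular matrices of a fixed size. Each conversion groups the summands in its own way.

Downloading linear combinations across scalar summands is an idea from the repair codes of Ye and Barg [9].

### 4.1 The codes

Let $\mathbb F$ be a finite field that is sufficiently large in terms of $N$. Let $\mathcal M$ be the set of all superregular $N\times N$ matrices over $\mathbb F$, with rows indexed by $1,\dots,N$ and columns by $\mathbb Z_N$. Put $\Omega=\mathcal M\times[h]$, where $h$ is chosen in Section 4.3. Write $G_\omega$ for the matrix of $\omega\in\Omega$.

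Let $\sigma$ permute $\Omega$ by rotating the columns, so that $G_{\sigma\omega}[t,v]=G_\omega[t,v+1]$. Each node stores a vector in $\mathbb F^\Omega$. Define operators
$$(Rx)(\omega)=x(\sigma\omega),\qquad (A_tx)(\omega)=G_\omega[t,0]\,x(\omega).$$
The code $C_{k,r}$ has data nodes $x_0,\dots,x_{k-1}$ and parity nodes
$$\sum_{v=0}^{k-1}R^vA_tx_v,\qquad t=1,\dots,r.$$

Put $X_\omega[v]=x_v(\sigma^v\omega)$ for $0\le v<k$, and $X_\omega[v]=0$ for $k\le v<N$. Coordinate $\omega$ of parity $t$ is entry $t$ of $G_\omega X_\omega$. Thus $C_{k,r}$ is a direct sum of scalar MDS codes, and is MDS.

Realize a layout by cutting the data nodes of each initial stripe into intervals and concatenating these intervals in the final stripes. Moving a piece by $e$ positions multiplies its contribution to each parity by $R^e$. It therefore suffices to compute the *partial sums*
$$\sum_{v\in P}G_\omega[t,v]\,X_\omega[v]\qquad(t\le s,\ \omega\in\Omega) \tag{5}$$
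for every piece $P$.

### 4.2 A decoding lemma

Let $r,w\ge1$ and $d=r+w$. Choose distinct $\xi_1,\dots,\xi_d\in\mathbb F$. Let $V=(\xi_n^{\,i})$ be the $w\times d$ Vandermonde matrix, with $0\le i<w$. Its kernel $U$ has dimension $r$.

Say that a sequence of vectors $(y_1,\dots,y_d)$ *lies in $U$* if each of its coordinate sequences does. Call a tuple $(B_1,\dots,B_d)$ of $r\times w$ matrices *good* if the following holds: whenever both $(y_n)_n$ and $(B_ny_n)_n$ lie in $U$, all $y_n$ are zero.

**Lemma 5.** *A tuple is good exactly when a certain polynomial of degree at most $rw$ in its entries is nonzero. For every fixed $B_1$, this is a nonzero polynomial in $B_2,\dots,B_d$.*

*Proof.* Consider the linear map that sends a sequence $(y_n)$ lying in $U$ to the images under $V$ of the $r$ coordinate sequences of $(B_ny_n)$. Its domain and codomain both have dimension $rw$. The tuple is good exactly when its determinant is nonzero.

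The matrix of this map is an $r\times w$ array of blocks of size $w\times r$. Block $(t,j)$ is the restriction of $V\operatorname{diag}(B_1[t,j],\dots,B_d[t,j])$ to $U$.

By Reed–Solomon duality, $U$ has a basis $(\nu_n\xi_n^{\,r-1-e})_n$, $0\le e<r$, with all $\nu_n\ne0$. In this basis, entry $(i,e)$ of the block is
$$\sum_nB_n[t,j]\,\nu_n\,\xi_n^{\,i-e+r-1}.$$
The exponents lie between $0$ and $d-2$. By Vandermonde invertibility, each block can be made any Toeplitz matrix, independently of the other blocks. The blocks of the $rw\times rw$ identity matrix are Toeplitz. So the determinant is not identically zero.

Adding one matrix to all the $B_n$ leaves the map unchanged. Hence we may fix $B_1$ arbitrarily. ∎

### 4.3 Grouping the summands

A *pattern* consists of $r,s\le N$ and disjoint intervals $P_1,\dots,P_\lambda\subseteq\{0,\dots,N-1\}$, where $\lambda\ge1$ and each interval has size at least $s$. Put
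$$w=\lambda s-\min(r,s),\qquad d=r+w=\lambda s+(r-s)_+.$$
Patterns with $w=0$ need no grouping, so assume $w\ge1$.

For $G\in\mathcal M$ define a $w\times N$ matrix $Y(G)$. It has a row for each $(t,j)\in[s]\times[\lambda]$, except those with $j=1$ and $t\le\min(r,s)$. That row equals row $t$ of $G$ on $P_j$ and is zero elsewhere. By superregularity, $Y(G)$ has rank $w$.

Let $\mathcal A(G)$ be the affine space of matrices obtained by adding $B\,Y(G)$ to the first $r$ rows of $G$, for $B\in\mathbb F^{r\times w}$.

Suppose $G'\in\mathcal A(G)\cap\mathcal M$. Each row of $Y(G)$ is supported on a single $P_j$, so every row of $Y(G')$ is a combination of rows of $Y(G)$. Both matrices have rank $w$, so their row spaces coincide. Hence $\mathcal A(G')=\mathcal A(G)$.

The sets $\mathcal A(G)\cap\mathcal M$ therefore partition $\mathcal M$ into *classes*. Fix a base point $G$ in each class, and identify the class with the corresponding set $\mathcal K\subseteq\mathbb F^{r\times w}$ of matrices $B$.

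**Lemma 6.** *The good tuples in $\mathcal K^d$ can be given nonnegative rational weights so that every element of $\mathcal K$ has total weight $1$, counting multiplicities within a tuple.*

*Proof.* The product of all minors is a polynomial in $B$ of degree bounded in terms of $N$. It is nonzero at $B=0$. By the Schwartz–Zippel lemma, $\mathcal K$ contains at least half of $\mathbb F^{r\times w}$.

Fix $B_1$ and choose $B_2,\dots,B_d$ independently and uniformly from $\mathcal K$. By Lemma 5 and Schwartz–Zippel, the tuple fails to be good with probability at most $2^{d-1}rw/|\mathbb F|$. This is at most $1/d$, since $\mathbb F$ is large.

Suppose the weights do not exist. By Farkas' lemma over $\mathbb Q$, some function $\psi$ on $\mathcal K$ has negative mean but nonnegative sum on every good tuple. Scale it so that its minimum is $-1$, attained at $B_1$.

The random variable $\sum_{n=2}^d(\psi(B_n)+1)$ is nonnegative and has mean less than $d-1$. But it is at least $d$ whenever the tuple is good, so its mean is at least $d(1-1/d)=d-1$. This is a contradiction. ∎

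Let $h$ be a common denominator of all these weights, over the finitely many patterns and classes. Then, for each pattern, $\Omega$ splits into groups $(\omega_1,\dots,\omega_d)$ whose matrices form a good tuple within one class.

### 4.4 Proof of Theorem 2

Consider an initial stripe with row $\mathbf m$. If $f(\mathbf m)=0$, download all its data.

Otherwise select pieces $P_1,\dots,P_\lambda$, of total size $L$, that attain $f(\mathbf m)$. Each has size greater than $s$, since deleting a piece of size at most $s$ would increase $\varphi$. They therefore define a pattern. Download:

- all data nodes outside the selected pieces, in full;
- the first $\min(r,s)$ parity nodes, in full;
- from every other node, for each group, the image under $V$ of its $d$ symbols belonging to that group (nothing if $w=0$).

For data node $v$, the symbols belonging to a group are $X_{\omega_1}[v],\dots,X_{\omega_d}[v]$.

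Fix a group with base point $G$ and good tuple $(B_n)$. Write $X_n=X_{\omega_n}$ and $y_n=Y(G)X_n$. The parity vector at $\omega_n$ is $G_{[r]}X_n+B_ny_n$, where $G_{[r]}$ consists of the first $r$ rows of $G$.

Suppose all downloads vanish. Then $(X_n)$ and the sequence of parity vectors lie in $U$. So $(y_n)$ and $(B_ny_n)$ lie in $U$, and goodness gives $y_n=0$. By linearity, the downloads determine every $y_n$.

Since $Y(G_{\omega_n})$ and $Y(G)$ have the same row space, the coordinator knows $Y(G_{\omega_n})X_n$. This gives all partial sums (5) of the selected pieces, except those of $P_1$ with $t\le\min(r,s)$. The partial sums of unselected pieces are computed directly. The missing ones follow by subtracting all the others from parity $t$.

The total download is
$$(k-L)+\min(r,s)+\frac wd\big(L+(r-s)_+\big)=k-\frac{r(L-\lambda s)}d=k-f(\mathbf m).$$
Summing over the stripes and writing the $bs$ new nodes proves the theorem. ∎

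## 5. Optimality of the universal family

### 5.1 The level of a row

Put $\eta=(r-s)_+/s$. The *level* $\tau=\tau(\mathbf m)$ is the least $\theta\ge s$ such that
$$\sum_{j\ge1}(m_j-\theta)_+\le\eta(\theta-s). \tag{6}$$
Equality holds at $\theta=\tau$. Writing the left side as a maximum over subsets gives
$$\tau=\max\Big\{s,\ \max_{J\ne\emptyset}\frac{\eta s+m(J)}{\eta+|J|}\Big\},\qquad f(\mathbf m)=\frac rs(\tau-s). \tag{7}$$

Call a piece *active* if $m_j\ge\tau$. If no piece is active, then $\tau=s$. If there are $t$ active pieces, of total size $L$, equality in (6) reads
$$(\eta+t)\,\tau=\eta s+L. \tag{8}$$
By (6), enlarging pieces or merging two pieces never lowers the level.

**Lemma 7.** *We have $g(\mathbf m)\le\sum_{j\ge1}(m_j-s)_+$ and $g(\mathbf m)\le\frac rs\big(\max(\tau,r-1)-s\big)$.*

*Proof.* Let $u$ be optimal in (1), and put $z=r-\sum_{j\ge1}\min(s,m_j)u_j$. The constraint with $t_0=r$ gives $0\le ru_0\le z$. Hence
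$$g(\mathbf m)\le\sum_{j\ge1}(m_j-s)_+u_j,$$
which proves the first bound.

Let $\theta=\max(\tau,r-1)$. Then
$$g(\mathbf m)\le(\theta-s)\sum_{j\ge1:\ m_j>s}u_j+\sum_{j\ge1}(m_j-\theta)_+u_j.$$
The first term is at most $(\theta-s)(r-z)/s$.

If $r\le s$, the second term vanishes by (6). Suppose $r>s$. A piece with $m_j>\theta$ has $m_j\ge r$, and the constraint with $t_j=r$ gives $(r-s)u_j\le z$. By (6), the second term is at most $(\theta-s)z/s$. Adding the two estimates finishes the proof. ∎

### 5.2 Keeping stripes whole

Call a row *whole* if it has a single piece, of size $k$. The access-optimal layouts of [2] keep as many rows whole as possible. This is also the right choice here.

**Lemma 8.** *For any $\theta_0\ge s$, some layout maximizing $\sum_i\max(\tau(\mathbf m_i),\theta_0)$ has $\ell$ whole rows in every column.*

*Proof.* First consider splitting $x$ nodes off one piece of a row. If the piece is inactive, the level is unchanged. If it is active, apply (7) and (8) in two ways. Omitting the new piece shows that the level drops by at most $x/(\eta+t)$. Including it shows that the level drops by at most $\tau/(\eta+t+1)$. So the drop is at most
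$$\min(x,\tau)/(\eta+1). \tag{9}$$

Assume $K\ge k$. Take a maximizer in which as many columns as possible contain a whole row, and suppose column $c$ contains none.

If $c$ has active pieces, choose a row $i$ of largest level $\tau_i$ among those with an active piece in $c$. Otherwise choose any row $i$ meeting $c$.

For each $j\ne c$ in turn, exchange the $m_{ij}$ nodes of row $i$ in column $j$ with $m_{ij}$ nodes of other rows in column $c$. There are enough because $K\ge k$. Take entire remaining pieces while they fit, and then split at most one piece, cutting off at most $m_{ij}$ nodes. Row $i$ becomes whole, and no whole row is disturbed. The other rows undergo these splits, followed possibly by merges.

If $c$ had no active piece, no level falls. Otherwise only rows of level at most $\tau_i$ lose. By (9), their total loss is at most $\sum_{j\ne c}\min(m_{ij},\tau_i)/(\eta+1)$.

The level of row $i$ becomes $s+(k-s)/(\eta+1)$. Its gain is
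$$\frac{k-\eta(\tau_i-s)-\tau_i}{\eta+1}=\frac{\sum_j\min(m_{ij},\tau_i)-\tau_i}{\eta+1}=\frac{\sum_{j\ne c}\min(m_{ij},\tau_i)}{\eta+1}.$$
Here we used equality in (6), and then $m_{ic}\ge\tau_i$.

If $\tau_i\ge\theta_0$, this gain covers the losses. If $\tau_i<\theta_0$, the losses do not affect the objective. We obtain a maximizer with one more column containing a whole row, a contradiction.

So some maximizer has a whole row in every column. Delete one such row from each column, and repeat with $K-k$ in place of $K$. ∎

Deleting the $b\ell$ whole rows leaves a *residual layout*. It has $a'=a-b\ell$ rows of sum $k$ and $b$ columns of sum $\kappa$. Thus $a'k=b\kappa$ and $a'<b$.

### 5.3 Proof of Theorem 3

Theorem 2 gives $\gamma^\circ\le\gamma\le M+bs-W$. Lemma 7 and (7) give
$$g(\mathbf m)\le f(\mathbf m)+r(r-s-1)_+/s.$$
With Theorem 1, this proves the additive bound and the case $r\le s+1$. Now let $r\ge s+2$. Two non-exceptional cases remain.

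**Case $\kappa\le s$.** In any column, $\sum_i(m_{ij}-s)_+\le\ell(k-s)_+$. This is clear if at most $\ell$ entries exceed $s$. Otherwise the sum is at most $K-(\ell+1)s\le\ell(k-s)$. By Lemma 7,
$$\sum_i g(\mathbf m_i)\le b\ell(k-s)_+.$$
A layout with $b\ell$ whole rows shows that $W$ is at least this large.

**Case $\kappa$ above the exceptional range.** Since $\eta+1=r/s$, the hypothesis says
$$\frac{2(\kappa-s)}{(\eta+1)(\eta+2)}>r-1-s. \tag{10}$$
Take the maximizer from Lemma 8 with $\theta_0=r-1$. We show that all its levels are at least $r-1$. Lemma 7 and (7) then give $\sum_i g(\mathbf m_i)\le W$ for every layout, as required.

A row with a piece of size at least $\kappa$ has level at least $s+(\kappa-s)/(\eta+1)$. By (10), this exceeds $r-1$. In particular, the whole rows have level above $r-1$.

Suppose a residual row $i$ has level below $r-1$. Among the other residual rows, let $a_1$ have exactly one active piece. At least $b-a_1>0$ columns contain none of those $a_1$ pieces. Choose one such column $c$ uniformly at random.

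Give all $\kappa$ residual places of column $c$ to row $i$. Let every other row keep its active pieces outside $c$, and complete the residual layout arbitrarily. Row $i$ raises the objective by at least
$$\frac{\kappa-s}{\eta+1}-(r-1-s).$$

Only rows with $t\ge2$ active pieces can lose. By (7) and (8), losing an active piece of size $m$ lowers the level of such a row by at most $(m-\tau)/(\eta+t-1)$. The sum of these bounds over its active pieces is
$$\frac{\eta(\tau-s)}{\eta+t-1}=\frac{\eta(L-ts)}{(\eta+t)(\eta+t-1)}\le\frac k\kappa\cdot\frac{\eta(\kappa-s)}{(\eta+1)(\eta+2)},$$
because $t\ge L/\kappa$ and $L\le k$.

There are at most $a'-a_1$ such rows, and $(a'-a_1)k\le(b-a_1)\kappa$. The expected total loss is therefore at most $\eta(\kappa-s)/((\eta+1)(\eta+2))$. By (10), the gain is larger. This contradicts maximality. ∎

## 6. Proof of the closed form

By Lemma 8 with $\theta_0=s$, the whole rows contribute $b\ell\,\varphi(1,k)_+$, and it remains to maximize the sum of the residual levels. If $\kappa\le s$, they all equal $s$ and we are done.

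Let $\kappa>s$, and write $k=p\kappa+\rho$ with $0\le\rho<\kappa$. Put
$$v_0=s,\qquad v_t=\frac{\eta s+t\kappa}{\eta+t}\quad(t\ge1),\qquad v=v_p,\qquad v'=\frac{\eta s+k}{\eta+p+1},$$
$$\mu=v'-v=\frac{\rho-v}{\eta+p+1}.$$
By (7), we must show that the maximum sum of residual levels is $a'v+b'\mu_+$.

**Attaining this value.** Give each row $p$ entire residual columns. There remain $b'=a'\rho/\kappa<a'$ columns. Put the remaining $\rho$ nodes of a different row into each of them, and complete the layout arbitrarily. Every row has level at least $v$, and $b'$ rows also have level at least $v'$.

**The upper bound.** Consider a row of level $\tau$ with $t$ active pieces of total size $L\le\min(t\kappa,k)$. By (8), $\tau\le v$ if $t\le p$, and $\tau\le v'$ otherwise. This settles the case $\mu\le0$.

Assume $\mu>0$, which forces $\eta>0$. The hypothesis $r\le(p+1)s$ gives $\eta\le p$, so $v\ge\kappa/2$. With $e=\kappa-\rho$ we have
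$$0<e<\kappa/2\le v<\rho.$$
Give a piece of size $m$ the price
$$\pi(m)=\min\Big\{1,\ \frac{(m-e)_+}{\rho-e}\Big\}.$$

Each column has total price at most $1$. This is clear if at most one of its pieces exceeds $e$. Otherwise the total is at most $(\kappa-2e)/(\rho-e)=1$.

It therefore suffices to show that a row of total price $\Pi$ satisfies
$$\tau\le v+\mu(\Pi-p). \tag{11}$$
Summing (11) over the rows gives at most $a'v+\mu(b-pa')$, as required.

For $0\le m\le\kappa$ we have $1-\pi(m)\le(\kappa-m)/\rho$. Hence
$$\Pi\ge t-(t\kappa-L)/\rho. \tag{12}$$
Also, by (8), inequality (11) is equivalent to
$$(\rho-v)(p+1-\Pi)\le k-L+(t-p-1)\tau. \tag{13}$$
We check four cases.

1. **$t\le p$.** For $j<p$ we have $v_{j+1}-v_j=(\kappa-v_j)/(\eta+j+1)\ge\mu$. Also $1/(\eta+t)\ge\mu/\rho$. So
$$\tau=v_t-\frac{t\kappa-L}{\eta+t}\le v-(p-t)\mu-\mu\,\frac{t\kappa-L}\rho,$$
and (12) gives (11).

2. **$t=p+1$.** The nonnegative numbers $\kappa-m_j$, over the active pieces, sum to $e+k-L$. Since $1-\pi(m)\le(\kappa-m-e)_+/(\rho-e)$, we get $p+1-\Pi\le(k-L)/(\rho-e)$. As $v>e$, (13) follows.

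3. **$t\ge p+2$ and $\tau\ge e$.** By (12), $p+1-\Pi\le(k-L+(t-p)e)/\rho$. We have $(\rho-v)/\rho\le1/2$ and $(t-p)/2\le t-p-1$. Together these give (13).

4. **$\tau<e$.** Here $\tau<\kappa-\rho\le v-(\rho-v)\le v-p\mu$, which gives (11).

This proves Theorem 4. ∎

## 7. Small sub-packetization for fixed parameters

The universal family has a very large alphabet. For a single set of parameters this can be avoided by piggybacking [10], as was done for merges and splits in [3, 4].

**Proposition 9.** *In the range of Theorem 4, one pair of linear MDS codes attains bandwidth $M+bs-W$ while downloading only stored coordinates. Each node holds $\alpha=s$ field elements if $r\le s$, and $\alpha\le(k+r)^2$ otherwise.*

*Proof.* By [1, Section V], over a sufficiently large extension field there is a $\zeta$ for which the matrix $\Gamma[t,v]=\zeta^{(t-1)v}$, of any prescribed size, is superregular. Shifting a piece multiplies each of its partial sums by a scalar.

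Use the layout of Section 6, placing the whole rows first in each final stripe. If $r>s$ and $\kappa\le s$, the scalar codes given by $\Gamma$ suffice: read $s$ parities from each whole row, and all data from the other rows. In the remaining cases define a matrix $Y$ with $k$ columns.

- If $r\le s$, let $Y$ consist of rows $r+1,\dots,s$ of $\Gamma$, and put $\alpha=s$. Each stripe with $f>0$ selects one largest piece.
- If $r>s$, cut the $k$ positions into intervals $P_1,\dots,P_p$ of size $\kappa$ and $P_{p+1}$ of size $\rho$. Let $Y$ consist of the first $s$ rows of $\Gamma$ restricted to each of $P_2,\dots,P_{p+1}$. Put $\alpha=(r+(p-1)s)(r+ps)$. Each residual stripe selects the first $p$ or $p+1$ intervals, as in Theorem 4.

Let the initial parity matrix be $\Gamma_{[r]}\otimes I_\alpha+B\,(Y\otimes I_\alpha)$, where $B$ is a matrix of indeterminates.

For a stripe with selected pieces, download as in Section 4.4, but replace the images under $V$ by the first $w\alpha/d$ coordinates of each node. The data downloads determine all but $w\cdot r\alpha/d$ entries of $(Y\otimes I_\alpha)x$. The first $w\alpha/d$ coordinates of the $r$ parities give the same number of equations for these entries. Their coefficient matrix is a square submatrix of $B$.

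When this submatrix is invertible, the coordinator learns $(Y\otimes I_\alpha)x$. It removes the terms involving $B$ from the parities, and obtains all partial sums by subtraction.

The final parity matrix is $\Gamma_{[s]}\otimes I_\alpha$, with one change when $r>s$. On each segment reserved for a whole row, use the first $s$ initial parities multiplied by the shift scalars. A whole row then costs $s=k-\varphi(1,k)$.

Both codes are MDS at $B=0$. So every determinant we need is a nonzero polynomial in $B$, and over a large field one choice of $B$ makes them all nonzero. ∎

## 8. What remains open

For exceptional parameters, Theorem 1 determines $\gamma^\circ$, but we do not know in general whether one initial code shared by all stripes attains it. Theorem 3 bounds the possible gap.

When $\kappa>s$ and $r>(p+1)s$, our expression for $W$ is a finite maximum over layouts rather than a closed form. We also do not know whether a universal family can have polynomial sub-packetization.
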